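\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sph}{sph}

\title{Almost-equidistant sets of unit diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set in $\bR^d$ is \emph{almost equidistant} if every three of its points include two at distance $1$. We study such sets when $1$ is also the diameter.

The basic examples are unions of two regular unit simplices. We determine exactly, in every dimension, how many vertices the two simplices can have and how many they must share. This settles a conjecture of Schur: the bound he proposed holds for $d\le 11$, it fails for every $d\ge 12$, and every counterexample lies on a sphere of radius $1/\sqrt2$. It also proves a conjecture of Kupavskii and Polyanskii. The same method shows that the sphericity of $K_{n,n}$ is exactly $\lceil 3n/2\rceil-1$, closing a gap left by Maehara.

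Finally, the largest almost-equidistant set of unit diameter in $\bR^d$ has between $2d-O(d^{3/4})$ and $2d+1$ points. This disproves a conjecture of Polyanskii.
\end{abstract}

\section{Introduction and our results}

A finite set $V\subset\bR^d$ is \emph{almost equidistant} if every three of its points include two at distance $1$. A \emph{unit simplex} is a set in which all mutual distances equal $1$. For example, the union of any two unit simplices is almost equidistant.

Balko, P\'or, Scheucher, Swanepoel and Valtr~\cite{BPSSV} showed that the largest size $f(d)$ of an almost-equidistant set in $\bR^d$ satisfies $2d+4\le f(d)\le O(d^{3/2})$ for $d\ge3$. Kupavskii, Mustafa and Swanepoel~\cite{KMS} lowered the exponent to $4/3$, and Polyanskii~\cite{P1} conjectured that $f(d)=O(d)$. We do not settle that conjecture, and we do not improve the bounds on $f(d)$.

Our subject is the case in which no distance exceeds $1$, where the problem meets the theory of diameter graphs. Two conjectures about this case are stated in~\cite{P2}: one of Schur on unions of two simplices, and one of Polyanskii on arbitrary almost-equidistant sets. We resolve both.

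\subsection{Our results for two simplices}

Let $S$ and $T$ be unit simplices in $\bR^d$ with $|S|\ge|T|$ whose union has diameter at most $1$. Schur conjectured that
\begin{equation}\label{eq:schur}
|S\cap T|\ge |S|+2|T|-2d-2;
\end{equation}
see Kalai's survey~\cite[Conjecture~5.5]{Kalai}. The case $|S|=|T|=d$ was also asked by Mori\'c and Pach~\cite{MP}. It was proved by Kupavskii and Polyanskii~\cite{KP}, and it is the key step in their proof that a diameter graph on $n$ points in $\bR^d$ has at most $n$ cliques of size $d$. They further conjectured that $S$ and $T$ must intersect when $|S|=d+1$ and $|T|>(d+1)/2$, and verified this for $d=4$~\cite{KP2}. To our knowledge, no other non-trivial case was known. Our main result gives the complete answer.

\begin{theorem}\label{thm:main}
Let $k\ge m\ge1$ and $c\ge0$ be integers. There are unit simplices $S,T\subset\bR^d$ with $|S\setminus T|=k$, $|T\setminus S|=m$ and $|S\cap T|=c$ whose union has diameter at most $1$ if and only if
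\begin{equation}\label{eq:main}
d-c\ \ge\ \max\left\{k-1,\ \min\left\{m-1+\left\lceil \frac k2\right\rceil,\ \left\lceil\frac{2(k+m)}3\right\rceil\right\}\right\}.
\end{equation}
Moreover, $d-c\ge m-1+\lceil k/2\rceil$ unless $S\cup T$ lies on a sphere of radius $1/\sqrt2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $S,T\subset\bR^d$ be unit simplices with $|S|\ge|T|$ whose union has diameter at most $1$.
\begin{enumerate}
\item[(i)] Inequality~\eqref{eq:schur} holds if $d\le11$, or if $S\cup T$ lies on no sphere of radius $1/\sqrt2$. It has counterexamples for every $d\ge12$.
\item[(ii)] If $|S|=d+1$ and $|T|>(d+1)/2$, then $S\cap T\ne\emptyset$.
\item[(iii)] If $|S|=|T|=d$, then $|S\cap T|\ge d-2$.
\item[(iv)] We have $|S\cup T|\le\lfloor 3(d+1)/2\rfloor$, and this is attained for every $d$.
\end{enumerate}
\end{corollary}

Part (ii) is the conjecture of Kupavskii and Polyanskii. Part (iii) is their theorem, which thus receives a short new proof.

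The method also applies to irregular simplices. The \emph{sphericity} $\sph(G)$ of a graph $G$ is the least $d$ for which the vertices can be placed at distinct points of $\bR^d$ so that two of them are adjacent exactly when their distance is less than $1$. Maehara~\cite{M85,M91} proved that $n<\sph(K_{n,n})\le\lceil3n/2\rceil-1$ for $n\ge3$. If all edges must have the same length, the least dimension is the \emph{contact dimension}, for which Frankl and Maehara~\cite{FM} obtained a lower bound of about $1.286n$. These are the best bounds we know of; see also~\cite{DKL}. The problem for $K_{k,m}$ was raised again by Mori\'c and Pach~\cite[Problem~6]{MP}.

\begin{theorem}\label{thm:sph}
For every $n\ge2$, the sphericity and the contact dimension of $K_{n,n}$ are both equal to $\lceil 3n/2\rceil-1$.
\end{theorem}

Table~\ref{table} compares the two results.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrrrrrrrr}
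$n$ & 2&3&4&5&6&7&8&9&10&11&12\\\hline
Two disjoint simplices & 2&4&5&7&8&10&11&12&14&15&16\\
$\sph(K_{n,n})$ & 2&4&5&7&8&10&11&13&14&16&17
\end{tabular}
\caption{The least dimension containing two disjoint $n$-vertex unit simplices with union of diameter $1$, and the sphericity of $K_{n,n}$.}
\label{table}
\end{table}

\subsection{Our results for arbitrary sets of unit diameter}

Let $g(d)$ be the largest size of an almost-equidistant set of diameter at most $1$ in $\bR^d$. Polyanskii asked for $g(d)$ in~\cite{P1}. In~\cite{P2} he proved that $g(d)\le2d+4$ and conjectured that $g(d)\le\lfloor3(d+1)/2\rfloor$. By Corollary~\ref{cor}(iv), this is correct for unions of two simplices. However, the regular pentagon violates it for $d=2$, and it is wrong even asymptotically.

\begin{theorem}\label{thm:g}
We have $2d-O(d^{3/4})\le g(d)\le 2d+1$.
\end{theorem}

Throughout, $\one$ is the all-ones vector and $J=\one\one^\top$. A matrix or vector is \emph{non-negative} if all its entries are. We write $n_+(M)$ for the number of positive eigenvalues of a symmetric matrix $M$.

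Theorems~\ref{thm:main} and~\ref{thm:sph} and Corollary~\ref{cor} are proved in Section~\ref{sec:two}, and Theorem~\ref{thm:g} in Section~\ref{sec:g}. Section~\ref{sec:general} treats unbalanced bipartite graphs and simplices on spheres.

\section{Two simplices}\label{sec:two}

We first prove three lemmas, and then deduce Theorems~\ref{thm:main} and~\ref{thm:sph} from them. To a finite set $V\subset\bR^d$ we attach the matrix
\[
M(V)=\bigl[\,1-\norm{v-w}^2\,\bigr]_{v,w\in V}.
\]
Its spectrum was used for almost-equidistant sets by Polyanskii~\cite{P1,P2}, following Rosenfeld~\cite{Ros} and Bezdek and L\'angi~\cite{BL}. The first lemma is standard.

\begin{lemma}\label{lem:basic}
If $z\in\bR^V$ has coordinate sum $0$, then
\begin{equation}\label{eq:basic}
z^\top M(V)z=2\,\Bigl\lVert\sum_{v\in V}z_vv\Bigr\rVert^2.
\end{equation}
Consequently, $\dim\aff V\ge n_+(M(V))-1$.
\end{lemma}

\begin{proof}
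Expand $\norm{v-w}^2$. Every term other than $2\langle v,w\rangle$ in the entry of $M(V)$ is independent of $v$ or of $w$, and so contributes $0$. This gives~\eqref{eq:basic}. The affine dependencies of $V$ form a space of dimension $|V|-1-\dim\aff V$ on which the quadratic form vanishes. This space meets trivially every subspace on which the form is positive definite.
\end{proof}

The second lemma is a weighted form of the partition argument of Lov\'asz~\cite{Lov}.

\begin{lemma}\label{lem:split}
Let $A$ be a non-negative symmetric $k\times k$ matrix with zero diagonal and largest eigenvalue $\lambda<2$. Then $n_+(I-A)\ge\lceil k/2\rceil$.
\end{lemma}

\begin{proof}
Adding up Perron vectors of the irreducible blocks of $A$ gives a vector $u$ with positive entries such that $(Au)_i\le\lambda u_i$ for all $i$. Split the indices into two parts so that the sum of $A_{ij}u_iu_j$ over pairs in the same part is as small as possible. Moving an index $i$ to the other part cannot decrease this sum. Hence
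\[
\sum_{j\text{ in the part of }i}A_{ij}u_j\le\frac12(Au)_i\le\frac\lambda2u_i .
\]
The principal submatrix of $A$ on either part therefore has spectral radius at most $\lambda/2<1$. So $I-A$ is positive definite on the larger part.
\end{proof}

Call two disjoint non-empty finite sets $X,Y\subset\bR^d$ a \emph{close pair} if distinct points of the same set are at distance at least $1$, and points of different sets are at distance at most $1$. For a close pair,
\[
M(X\cup Y)=\begin{bmatrix}I-A_X&N\\N^\top&I-A_Y\end{bmatrix},
\]
where $A_X$ and $A_Y$ are non-negative with zero diagonal, and $0\le N_{xy}<1$. Changing the signs of the coordinates in $Y$ gives the congruent matrix
\[
I-W,\qquad\text{where}\quad W=\begin{bmatrix}A_X&N\\N^\top&A_Y\end{bmatrix}\quad\text{is non-negative.}
\]

The third lemma is the heart of the argument. It eliminates one of the two sets, and shows that what remains has a small Perron eigenvalue.

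\begin{lemma}\label{lem:key}
Let $X,Y$ be a close pair such that $M=M(X\cup Y)$ is not positive semidefinite. After possibly exchanging the names of $X$ and $Y$, the following hold.
\begin{enumerate}
\item[(a)] The matrix $I-A_Y$ is positive definite. If $R$ is its inverse, then $R-I$ is non-negative.
\item[(b)] Put $P=I-A_X-NRN^\top$ and $\theta=\one-NR\one$. Each diagonal entry $p_x$ of $P$ is positive and satisfies $p_x\ge\theta_x(2-\theta_x)$.
\item[(c)] Let $D$ be the diagonal part of $P$. The matrix $A=I-D^{-1/2}PD^{-1/2}$ is non-negative with zero diagonal, and
\[
n_+(M)=|Y|+n_+(P)=|Y|+n_+(I-A).
\]
\item[(d)] Exactly one eigenvalue $\lambda$ of $A$ exceeds $1$, and
\begin{equation}\label{eq:lambda}
\lambda\le1+\frac1{|Y|}\sum_{x:\ \theta_x>0}\frac{\theta_x^2}{p_x}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=(a,b)\in\bR^X\times\bR^Y$, let $Q(z)=z^\top(I-W)z$ and $\phi(z)=\one^\top a-\one^\top b$. By Lemma~\ref{lem:basic}, $Q(z)\ge0$ whenever $\phi(z)=0$.

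Since $Q$ is not positive semidefinite, $W$ has a non-negative eigenvector $h$ with eigenvalue $\mu>1$. Then $Q(h)<0$, so $\phi(h)\ne0$. Name the sets so that $\phi(h)>0$. We claim that
\begin{equation}\label{eq:sign}
\text{if $z$ is non-negative and $Q(z)\le0$, then $\phi(z)\ge0$.}
\end{equation}
Indeed, for every $t>0$ we have
\[
Q(z+th)=Q(z)+2t(1-\mu)z^\top h+t^2Q(h)<0,
\]
so $\phi(z+th)\ne0$. As $\phi(z+th)$ is positive for large $t$, it is positive for all $t>0$. This proves~\eqref{eq:sign}.

(a) Let $b$ be a non-negative eigenvector for the spectral radius of $A_Y$. Then $\phi(0,b)<0$, so $Q(0,b)>0$ by~\eqref{eq:sign}. Thus the spectral radius is less than $1$, and $R=I+A_Y+A_Y^2+\cdots$.

For later use, completing the square gives, for all $a\in\bR^X$ and $w\in\bR^Y$,
\begin{equation}\label{eq:square}
Q(a,RN^\top a+w)=a^\top Pa+w^\top(I-A_Y)w,\qquad
\phi(a,RN^\top a+w)=\theta^\top a-\one^\top w .
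\end{equation}

(b) Fix $x\in X$ and let $b=RN^\top e_x$. This vector is non-negative, its coordinate sum is $1-\theta_x$, and $Q(e_x,b)=p_x$. Moreover,
\begin{equation}\label{eq:diag}
1-p_x=b^\top(I-A_Y)b\le\norm b^2\le(1-\theta_x)^2,
\end{equation}
which is the stated inequality. If $\theta_x>0$, it gives $p_x>0$, because $\theta_x\le1$. If $\theta_x<0$, then $p_x>0$ by~\eqref{eq:sign}. If $\theta_x=0$ and $p_x\le0$, then equality holds throughout~\eqref{eq:diag}, so $b=e_y$ for some $y\in Y$. But then $p_x=Q(e_x,e_y)=2\norm{x-y}^2>0$, a contradiction.

(c) The off-diagonal entries of $P$ are non-positive, by (a). The formula for $n_+(M)$ follows from~\eqref{eq:square} and Sylvester's law of inertia.

(d) Let $\omega=\one^\top R\one$, so that $\omega\ge|Y|$ by (a). Taking $w=(\theta^\top a/\omega)R\one$ in~\eqref{eq:square} makes $\phi$ vanish. Therefore
\begin{equation}\label{eq:rankone}
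a^\top Pa+\frac{(\theta^\top a)^2}{\omega}\ge0\qquad\text{for all }a\in\bR^X.
\end{equation}
So $P$ has at most one negative eigenvalue. It has at least one, as $Q$ is not positive semidefinite. Hence exactly one eigenvalue $\lambda$ of $A$ exceeds $1$.

Let $u$ be a non-negative unit eigenvector for $\lambda$, and put $a=D^{-1/2}u$. Then $a^\top Pa=1-\lambda<0$. The vector $(a,RN^\top a)$ is non-negative, so $\theta^\top a\ge0$ by~\eqref{eq:sign}. By~\eqref{eq:rankone} and the Cauchy--Schwarz inequality,
\[
\omega(\lambda-1)\le(\theta^\top a)^2\le\Bigl(\sum_{x:\ \theta_x>0}\frac{\theta_xu_x}{\sqrt{p_x}}\Bigr)^2\le\sum_{x:\ \theta_x>0}\frac{\theta_x^2}{p_x}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with necessity. Since $S$ is affinely independent, $d-c\ge k-1$. The sets $X=S\setminus T$ and $Y=T\setminus S$ form a close pair with $A_X=0$ and $A_Y=0$. Each point of $S\cap T$ is at distance $1$ from every other point of $S\cup T$. So $M=M(S\cup T)$ is the direct sum of $M(X\cup Y)$ and the $c\times c$ identity matrix. We distinguish three cases. In the first two we show that
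\begin{equation}\label{eq:goal}
n_+(M)\ge c+m+\lceil k/2\rceil,
\end{equation}
which gives $d-c\ge m-1+\lceil k/2\rceil$ by Lemma~\ref{lem:basic}.

\medskip
\emph{Case 1: $M$ is not positive semidefinite.} Apply Lemma~\ref{lem:key}, which may exchange the names of $X$ and $Y$. Here $R=I$ and $P=I-NN^\top$. As $0\le N_{xy}<1$,
\[
\theta_x=1-\sum_yN_{xy}\le1-\sum_yN_{xy}^2=p_x .
\]
So~\eqref{eq:lambda} gives $\lambda\le1+\tr P/|Y|$.

Let $r=n_+(P)$. No eigenvalue of $P$ exceeds $1$, so $\tr P\le r$. Since $NN^\top$ has rank at most $|Y|$, we also have $r\ge|X|-|Y|$. If $r<|X|/2$, then
\[
\tr P\le r<|X|-r\le|Y|,
\]
so $\lambda<2$, and Lemma~\ref{lem:split} gives $r\ge|X|/2$. This contradiction shows that $r\ge\lceil|X|/2\rceil$. Thus
\[
n_+(M)\ge c+|Y|+\lceil|X|/2\rceil=c+k+m-\lfloor|X|/2\rfloor .
\]
As $|X|\le k$, this proves~\eqref{eq:goal}.

\medskip
In the other two cases $M$ is positive semidefinite. Split $X\cup Y$ into the components of the graph whose edges are the pairs $xy$ with $N_{xy}>0$. By the Perron--Frobenius theorem, the block of $I-W$ on a component is either non-singular, or has a kernel spanned by one vector $(a,b)$ with positive entries. Let $\nu$ be the number of singular blocks. The corresponding $\nu$ vectors $(a,-b)$, extended by zeros, form a basis of the kernel of $M$.

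\medskip
\emph{Case 2: every vector in the kernel of $M$ has coordinate sum $0$.} For a singular block we have $a=Nb$ and $\one^\top a=\one^\top b>0$. Since $N_{xy}<1$, every entry of $a$ is less than $\one^\top b=\one^\top a$. So the component contains at least two points of $X$. Hence $\nu\le\lfloor k/2\rfloor$, and~\eqref{eq:goal} follows from $n_+(M)=c+k+m-\nu$.

\medskip
\emph{Case 3: some vector $z$ in the kernel of $M$ has coordinate sum $1$.} Put $o=\sum_vz_vv$. For every $v\in S\cup T$, identity~\eqref{eq:basic} gives
\[
2\norm{o-v}^2=(z-e_v)^\top M(z-e_v)=1 .
\]
So $S\cup T$ lies on a sphere of radius $1/\sqrt2$.

By~\eqref{eq:basic}, the affine dependencies of $S\cup T$ are the kernel vectors of $M$ with coordinate sum $0$. They form a space of dimension $\nu-1$, so $d\ge c+k+m-\nu$. A block of size $1$ or $2$ has determinant $1$ or $1-N_{xy}^2$, and is non-singular. Hence $\nu\le(k+m)/3$ and $d-c\ge\lceil2(k+m)/3\rceil$.

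\medskip
This proves necessity and the last sentence of the theorem. For sufficiency we give two constructions. In both it is convenient to multiply all distances by $\sqrt2$.

The first is a variant of an example in~\cite{KP}. Let $\ell=\min\{m,\lfloor k/2\rfloor\}$ and $n=c+k+m-\ell$. Start with the simplex $e_1,\dots,e_n$ in the hyperplane $H\subset\bR^n$ of vectors with coordinate sum $1$. If $\ell\ge1$, add the points
\[
y_j=\frac{e_{2j-1}+e_{2j}}{\sqrt2}+s\sum_{i\le2\ell}e_i+t\sum_{i>2\ell}e_i\qquad(j=1,\dots,\ell).
\]
Their mutual distances are $\sqrt2$, and they lie in $H$ when $(s,t)$ is on the line
\[
2\ell s+(n-2\ell)t=1-\sqrt2 .
\]
With $F(s,t)=2\sqrt2\,s+2\ell s^2+(n-2\ell)t^2-2t$, we have
\[
\norm{y_j-e_i}^2=2+F(s,t)+2t-2(y_j)_i .
\]
At the point $s=t=(1-\sqrt2)/n$ of the line, $F=(\sqrt2-1)s<0$. If we move along the line with $t\to-\infty$, then $s$ does not decrease and $F\to\infty$. So we can choose $(s,t)$ on the line with $F=0$ and $s\ge t$.

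Now $\norm{y_j-e_i}^2\le2$ for all $i$, with equality for $i>2\ell$. No $y_j$ equals an $e_i$, as its largest coordinate occurs twice. Take
\[
S=\{e_1,\dots,e_{k+c}\},\qquad T=\{e_{k+1},\dots,e_n\}\cup\{y_1,\dots,y_\ell\}.
\]
These are simplices of the required sizes in dimension $n-1=c+\max\{k-1,\ m-1+\lceil k/2\rceil\}$. This proves sufficiency when $k>2m$, where the right-hand side of~\eqref{eq:main} is $k-1$.

For $k\le2m$, the first construction has dimension $c+m-1+\lceil k/2\rceil$, and it remains to give one of dimension $c+\lceil2(k+m)/3\rceil$. Let $\nu=\lfloor(k+m)/3\rfloor$, so that $\nu\le m\le k$. Choose an integer $\nu_1$ with
\[
\max\{0,2\nu-m\}\le\nu_1\le\min\{\nu,k-\nu\}.
\]
Take $\nu$ mutually orthogonal planes through the origin. In each, take two orthogonal unit vectors and the unit vector bisecting the angle between them. In $\nu_1$ of the planes, put the orthogonal pair in $S$ and the bisector in $T$. In the other planes, do the opposite.

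This uses $\nu+\nu_1\le k$ points of $S\setminus T$ and $2\nu-\nu_1\le m$ points of $T\setminus S$. Let each remaining point, including those of $S\cap T$, be a unit vector on a new orthogonal axis. Both $S$ and $T$ are orthonormal, and all inner products are non-negative. The dimension is $c+k+m-\nu=c+\lceil2(k+m)/3\rceil$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor}}

All the inequalities are immediate if $T\subseteq S$, so let $k\ge m\ge1$ and $c$ be as in Theorem~\ref{thm:main}.

(i) Inequality~\eqref{eq:schur} is equivalent to $d-c\ge m-1+\lceil k/2\rceil$. So a counterexample lies on a sphere of radius $1/\sqrt2$, and it satisfies
\[
\lceil2(k+m)/3\rceil\le d-c<m-1+\lceil k/2\rceil .
\]
This implies $k+m\ge3\lfloor k/2\rfloor+6$. As $m\le k$, we get $k\ge9$, then $k+m\ge18$, and so $d\ge12$. For $d\ge12$, take $k=m=9$ and $c=d-12$.

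(ii) If $c=0$, $k=d+1$ and $m>k/2$, then both terms of the minimum in~\eqref{eq:main} are at least $k>d$.

(iii) Here $m=k=d-c$, and~\eqref{eq:main} forces $k\le2$.

(iv) By considering $k\ge2m$ and $k\le2m$ separately, we obtain from~\eqref{eq:main} that $d+1\ge c+2(k+m)/3$. Hence $c+k+m\le3(d+1)/2$. The bound is attained with $c=0$, $k=d+1$ and $m=\lfloor(d+1)/2\rfloor$.

\subsection{Proof of Theorem~\ref{thm:sph}}

We recall Maehara's upper bound, for $K_{k,m}$ in general. In $\bR^{\lceil k/2\rceil}$, take $k$ of the points $\pm e_i/\sqrt2$. In an orthogonal copy of $\bR^{m-1}$, take a unit simplex with $m$ vertices centred at the origin. Distances within each set are at least $1$, and all distances between the sets equal $\sqrt{1-1/(2m)}$. So the sphericity and the contact dimension of $K_{k,m}$ are at most $m-1+\lceil k/2\rceil$.

The contact dimension is at least the sphericity, so it remains to bound the latter from below. A representation of $K_{k,m}$ in $\bR^d$ is a close pair in which every entry of $N$ is positive.

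Suppose that $M=M(X\cup Y)$ is positive semidefinite. Since $W$ is irreducible, the kernel of $M$ has dimension at most $1$. So $d\ge k+m-2$ by Lemma~\ref{lem:basic}. For $k=m=n\ge2$, this is at least $\lceil3n/2\rceil-1$.

Otherwise, apply Lemma~\ref{lem:key}. As $N$ is positive, $\theta_x<1$ for all $x$. If $\theta_x>0$, then part (b) gives $p_x\ge\theta_x(2-\theta_x)>\theta_x^2$. So~\eqref{eq:lambda} yields
\begin{equation}\label{eq:ratio}
\lambda<1+|X|/|Y| .
\end{equation}
For $k=m=n$ this says $\lambda<2$. Lemmas~\ref{lem:basic}, \ref{lem:key}(c) and~\ref{lem:split} now give
\[
d+1\ge n_+(M)=n+n_+(I-A)\ge n+\lceil n/2\rceil,
\]
which completes the proof.

\section{Arbitrary sets of unit diameter}\label{sec:g}

In this section we prove the two bounds of Theorem~\ref{thm:g}.

\subsection{Proof of the lower bound}

It is enough to find $2d-O(d^{3/4})$ distinct unit vectors in $\bR^d$ that have non-negative inner products, and such that every three include an orthogonal pair. Dividing them by $\sqrt2$ gives the required set. We obtain them from the following distance-regular graphs.

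\begin{theorem}[de Caen, Mathon and Moorhouse~\cite{dCMM}]
Let $s\ge4$ be a power of $2$. There is a triangle-free graph on $n_s=s^4/2$ vertices, partitioned into $s^2$ independent classes of equal size, with the following properties. The edges between any two classes form a perfect matching, and any two non-adjacent vertices in different classes have exactly two common neighbours.
\end{theorem}

Let $G$ be the adjacency matrix of this graph, and let $K$ be the $0/1$ matrix recording which pairs of vertices, equal or not, lie in the same class. Then
\[
G^2=(s^2-1)I+2(J-K-G).
\]
On vectors that are constant on each class, $G$ acts as the adjacency matrix of a complete graph. There it has trace $0$ and no eigenvalue below $-1$. On the orthogonal complement, which has dimension $n_s-s^2$, we have $(G+I)^2=s^2I$. There the eigenvalues are $-1\pm s$, and the trace is again $0$. Hence the least eigenvalue of $G$ is $-1-s$, with multiplicity $(n_s-s^2)(s-1)/(2s)$.

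It follows that $I+G/(s+1)$ is positive semidefinite of rank
\[
r_s=\frac{s^4}4+\frac{s^3}4+\frac{s(s-1)}2 .
\]
It is the Gram matrix of $n_s$ distinct unit vectors in $\bR^{r_s}$ with the required properties, and $2r_s-n_s\le s^3$.

These properties are preserved when several configurations are placed in mutually orthogonal subspaces. Write $d$ greedily as a sum of numbers $r_s$ and a remainder less than $r_4$, and fill the remaining dimensions with an orthonormal basis. Since $r_{2s}\le16r_s$, each $r_s$ is used at most $15$ times. Only values $s\le(4d)^{1/4}$ occur. So the number of vectors is at least
\[
2d-r_4-15\sum_{s}s^3=2d-O(d^{3/4}),
\]
where the sum is over the powers of $2$ up to $(4d)^{1/4}$.

\subsection{Proof of the upper bound}

We use Rosenfeld's cubic trace argument~\cite{Ros}. Suppose that $V\subset\bR^d$ is an almost-equidistant set of diameter at most $1$ with $n=2d+2$ points. The matrix $B=M(V)-I$ has entries in $[0,1)$ and satisfies $\tr B=\tr B^3=0$. In an orthonormal basis starting with $\one/\sqrt n$, write it as
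\[
\begin{bmatrix}\alpha&\beta^\top\\\beta&C\end{bmatrix}.
\]
By~\eqref{eq:basic}, the matrix $I+C$ is positive semidefinite of rank at most $d$. So $n/2$ of the eigenvalues of $C$ equal $-1$. Let $x_1,\dots,x_{n/2}$ be $\alpha$ together with the other eigenvalues of $C$. These numbers are all at least $-1$, and their sum is $n/2$.

In particular, $\tr B^2\ge n/2+\sum x_i^2\ge n$. As the entries of $B$ lie in $[0,1)$ and are not all zero, their sum $n\alpha$ is greater than $\tr B^2$. Hence $\alpha>1$. For $x\ge-1$ we have $x^3\ge3x-2$, with equality only at $x=1$. So $\sum x_i^3>n/2$. Therefore
\[
\tr B^3=-\frac n2+\sum x_i^3+3\beta^\top(\alpha I+C)\beta>0,
\]
a contradiction. This completes the proof of Theorem~\ref{thm:g}.

\section{A more general setting}\label{sec:general}

We finish with two extensions. The first determines the sphericity of $K_{k,m}$ up to an additive constant when $k/m$ is bounded, and asymptotically when $m/k^{2/3}\to\infty$.

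\begin{proposition}
For $k\ge m\ge1$,
\[
m-1+\frac k2-\Bigl(\frac km\Bigr)^3\le\sph(K_{k,m})\le m-1+\Bigl\lceil\frac k2\Bigr\rceil .
\]
\end{proposition}

\begin{proof}
The upper bound and the positive semidefinite case were covered in the proof of Theorem~\ref{thm:sph}. In the remaining case, let $A$ be as in Lemma~\ref{lem:key}, and let $\nu$ be the number of its eigenvalues that are at least $1$. Then $d\ge k+m-1-\nu$.

We again use Rosenfeld's argument, with $\tr A^3\ge0$ in place of $\tr A^3=0$; Balla has used the same variant for spherical codes. The polynomial $q(x)=2+3x-x^3=(x+1)^2(2-x)$ is non-negative for $x\le1$. Also $q(1)=4$ and $q(\lambda)=4-(\lambda-1)^2(\lambda+2)$. By Lemma~\ref{lem:key}(d),
\[
4\nu-(\lambda-1)^2(\lambda+2)\le\tr q(A)\le2|X|\le 2k .
\]
By~\eqref{eq:ratio}, $\lambda-1<k/m$. Hence $\nu\le k/2+(k/m)^3$.
\end{proof}

The second extension contains the spherical version of Corollary~\ref{cor}(iii), which was also proved in~\cite{KP}.

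\begin{proposition}
Inequality~\eqref{eq:main} remains necessary if $\bR^d$ is replaced by a $d$-dimensional sphere of radius $\rho>1/\sqrt2$ in $\bR^{d+1}$, with Euclidean distances.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Gram matrix of $S\cup T$ with respect to the centre of the sphere. Then $M=2\Gamma-(2\rho^2-1)J$, so $n_+(M)\le d+1$. Since $M(S)=I$, we have $n_+(M)\ge c+k$. In Cases 1 and 2 of the proof of Theorem~\ref{thm:main} we also have~\eqref{eq:goal}, and~\eqref{eq:main} follows. In Case 3 the set lies on a second sphere, of radius $1/\sqrt2$. It is then contained in a hyperplane of $\bR^{d+1}$, and Theorem~\ref{thm:main} applies.
\end{proof}

We do not know whether the exponent $3/4$ in Theorem~\ref{thm:g} is best possible.

\end{document}
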